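\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Spontaneous Chiral Symmetry Breaking and Quark Mass from Condensed Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ flavors of dynamical quarks in Abelian projected SU(2) gauge theory. They scatter on point monopoles through a linear, charge conserving boundary condition. The flavor orientation of this condition is integrated over on every monopole loop, so that $SU(N)_L\times SU(N)_R$ is exact. We prove that this symmetry is spontaneously broken when the monopoles condense, in the sense that infinitely long loops have a positive density. The quark condensate in the chiral limit is at least that density times an explicit constant. The bound holds for any positive weight of the loops and gauge fields, and needs no dilute gas, quenched or mean field approximation. We also prove that a dense array of static monopoles gives massless quarks an energy gap of the order of the inverse monopole spacing.
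\end{abstract}

\maketitle

Lattice simulations find that confinement and chiral symmetry breaking set in at about the same temperature\cite{karsch}. Confinement is attributed to monopole condensation\cite{dual}, which appears on the lattice as very long monopole loops\cite{long}, and there is numerical evidence that the monopoles also produce the chiral condensate\cite{numerics}. The connection has been studied with a truncated gap equation\cite{sst} and with a model of hopping zero modes\cite{rs}. 't Hooft proposed that the condensing monopoles carry chiral flavor\cite{thooft}, a mechanism that is realized in deformed supersymmetric theories\cite{susy}. Chiral symmetry breaking has also been proved in lattice gauge theory at infinite coupling\cite{ss}, but that proof does not involve monopoles.

The closest work is Iwazaki's. He noted that a monopole which conserves the charge of a quark must flip its chirality. He then argued from the anomaly equation that an external color charge produces chirality in a vacuum with condensed monopoles, and took this as an indication of chiral symmetry breaking\cite{iw1}. The argument concerns the axial $U(1)$, which is anomalous in every phase. He later added up the $1/r^3$ condensates of isolated monopoles\cite{cloud}, and estimated $\langle\bar qq\rangle$ as the monopole density times a logarithm\cite{iw2}. In that estimate the flavor chiral symmetry is broken explicitly, and the interference between monopoles is neglected.

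In this paper we keep this description of the monopole core, restore the non-anomalous chiral symmetry, and prove that condensation breaks it spontaneously. The result is the inequality
\begin{equation}\label{intro}
-\langle\bar qq\rangle\ \ge\ \frac{N}{\pi}\,s_J\,\rho_\infty,\qquad
s_J=\sum_{j=1}^{J}\frac{1}{j+3\sqrt j}\ \ge\ \max\Big(\frac14,\ \ln\frac{J}{16}\Big),
\end{equation}
where the infinite volume limit is taken before the chiral limit. Here $\rho_\infty$ is the length per four-volume of the regular parts of infinite monopole loops, and $J\ge1$ measures the ultraviolet cutoff. Both are defined below. The quark determinant is included, and the loops may be curved and arbitrarily entangled. We then prove, without a cutoff, that static monopoles generate a quark mass.

\vspace{0.2cm}
First, we describe a quark near a monopole. We work on a Euclidean four-torus of side $L$. A background $\omega$ consists of finitely many disjoint smooth loops $A$, of lengths $\ell_A$, and a $U(1)$ gauge field that is smooth off the loops. The two colors $q^\pm$ have opposite charges, and each feels one unit of magnetic flux from every loop.

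Near a loop we use the arc length $s$ and coordinates $\vec y$ in a parallel normal frame, with $r=|\vec y|$. The metric is $h^2ds^2+d\vec y^{\,2}$, where $h=1-\vec\kappa\cdot\vec y$ and $\vec\kappa$ is the curvature. We require the gauge field to be the Dirac monopole potential in $\vec y$ plus a bounded potential $a$. With $\gamma_s=\tau_1\otimes1$, $\vec\gamma=\tau_2\otimes\vec\sigma$ and $\gamma_5=\tau_3\otimes1$, the Dirac operator is
\begin{equation}\label{dirac}
\slashed D=\slashed D_0+(h^{-1}-1)\gamma_s\partial_s\mp i\slashed a-\frac{\slashed\kappa}{2h},
\end{equation}
where $\slashed D_0$ is the operator of a straight monopole. The lowest partial wave\cite{kyg} is a spinor $\eta(\hat y)$ with $\int|\eta|^2d\Omega=1$, $\vec\sigma\cdot\hat y\,\eta=\epsilon\eta$ and $\vec\sigma\cdot\vec\nabla\eta=\epsilon\eta/r$. Here $\vec\nabla$ is the covariant derivative and $\epsilon=\pm1$ is the sign of the flux. Hence, for a two-component function $\chi(s,r)$,
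\begin{equation}\label{swave}
\slashed D_0\Big(\chi\otimes\frac\eta r\Big)=(\tau_1\partial_s\chi+\gamma_r\partial_r\chi)\otimes\frac\eta r,\qquad \gamma_r\equiv\epsilon\tau_2 .
\end{equation}
Because of the magnetic charge, the quark can thus reach a core of zero size.

We call a field $u$ admissible if it is locally $H^1$ off the loops, $u$ and $\slashed Du$ are square integrable, and $ru\to c_u(s)\otimes\eta$ in $L^2(ds\,d\Omega)$ as $r\to0$. Green's formula reads
\begin{equation}\label{green}
(u,\slashed Dv)+(\slashed Du,v)=-\sum_A\oint_A c_u^\dagger\gamma_rc_v\,ds .
\end{equation}
A linear boundary condition which conserves charge and probability relates the two chiralities by a unitary flavor matrix,
\begin{equation}\label{bc}
c_L=-V_A\gamma_rc_R .
\end{equation}
We take the scattering to be elastic, so that $V_A$ is constant along the loop. We use the same matrix for both colors and set $\det V_A=1$; the phase of the determinant plays the role of a $\theta$ angle. The choice $V_A=1$ is the condition of Ref.\cite{iw1}, with its phase fixed as in the bag model.

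The condition (\ref{bc}) follows from an action of the bag model type\cite{bag}. Put
\[
K(u,v)=\tfrac12\big[(u,\slashed Dv)-(\slashed Du,v)\big],\qquad
\Gamma_A(u,v)=\tfrac12\oint_Ac_u^\dagger c_v\,ds,\qquad
U_A=V_A\tfrac{1+\gamma_5}2+V_A^\dagger\tfrac{1-\gamma_5}2 .
\]
The quark action with mass $m$ is the form $\mathcal M=K+m+\sum_A\Gamma_AU_A$. By eq.~(\ref{green}),
\begin{equation}\label{action}
\mathcal M(u,v)=\big(u,(\slashed D+m)v\big)+\frac12\sum_A\oint_Ac_u^\dagger(\gamma_r+U_A)c_v\,ds .
\end{equation}
The boundary term vanishes for all $u$ exactly when $v$ obeys eq.~(\ref{bc}). A chiral rotation sends $V_A$ to $g_LV_Ag_R^\dagger$. We therefore integrate every $V_A$ independently with the normalized Haar measure of $SU(N)$.

\vspace{0.1cm}
To define the determinant, we restrict the quark field to $E\otimes\mathbb C^N$. Here $E=E_R\oplus E_L$ is a finite dimensional, $\gamma_5$-invariant space of admissible color doublets, which depends on $\omega$. In an orthonormal basis $K$ is anti-Hermitian and anticommutes with $\gamma_5$, while $\Gamma_A\ge0$ commutes with $\gamma_5$. The partition function is
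\begin{equation}
Z_L(m)=\int d\mu_L(\omega)\,z(\omega,m),\qquad z=\int\prod_AdV_A\,\det\mathcal M .
\end{equation}
The measure $\mu_L$ contains the gauge field action and the monopole action. It may be any nonzero positive measure, independent of $m$, for which $Z_L$ is finite. We shall see that $z>0$ for $m>0$, and we denote by $\langle\cdot\rangle_m$ the average with weight $z\,d\mu_L/Z_L$. The quark condensate is $\Sigma_L(m)=-\langle\bar qq\rangle=L^{-4}\partial_m\ln Z_L$. For $N\ge2$ the chiral symmetry forbids a term linear in $m$ in $Z_L$. So in a finite volume with $Z_L(0)>0$ the condensate vanishes as $m\to0$.

Fix a length $\varrho$. We call a segment of length $\varrho$ regular if its tube $r<\varrho$ is embedded, contains no other piece of a loop, and has $|\vec\kappa|\le1/(4\varrho)$ and $|a|\le1/(2\varrho)$. In each background we choose regular segments with disjoint tubes, and write $\hat\ell_A$ for their total length on the loop $A$. No such bounds are imposed outside these tubes.

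We ask two things of the cutoff. The first is that $E$ contain, for each chosen segment and each color, the modes (in units $\varrho=1$)
\begin{equation}\label{modes}
w_j=F_j\,\zeta\otimes\frac\eta r,\qquad F_j=\sqrt2\,\sin(j\pi s)\,\big(e^{-j\pi r}-e^{-j\pi}\big),\qquad j=1,\dots,J .
\end{equation}
They are set to zero outside $0<s,r<1$, and $\zeta$ is a unit vector with $\gamma_r\zeta=-\zeta$. Thus the cutoff resolves the lowest partial wave down to a distance of order $\varrho/J$. The second is that $n_A\equiv{\rm rank}\,\Gamma_A\le\Lambda\ell_A$ whenever $\ell_A\ge\varrho$, so that only finitely many core modes are kept per unit length. The constants $\varrho$, $J$ and $\Lambda$ do not depend on $\omega$, $L$ or $m$.

As in Feynman's picture of Bose condensation\cite{feynman}, we measure the monopole condensate by the density of infinite world lines,
\begin{equation}
\rho_\infty(m)=\lim_{\lambda\to\infty}\ \liminf_{L\to\infty}\ L^{-4}\Big\langle\sum_{A:\ \ell_A>\lambda}\hat\ell_A\Big\rangle_m .
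\end{equation}

\vspace{0.1cm}
\noindent{\bf Theorem 1.} {\it Suppose that the total monopole density $\limsup_LL^{-4}\langle\sum_A\ell_A\rangle_m$ is finite for small $m>0$. Then, for every $N$,}
\begin{equation}\label{main}
\liminf_{m\downarrow0}\ \liminf_{L\to\infty}\ \Sigma_L(m)\ \ge\ \frac N\pi\,s_J\ \liminf_{m\downarrow0}\rho_\infty(m).
\end{equation}
{\it In particular, for $N\ge2$, if the monopoles are condensed in the chiral limit, then $SU(N)_L\times SU(N)_R$ is spontaneously broken.}

\vspace{0.2cm}
Now we prove the theorem. The difficulty is that $\det\mathcal M$ is in general complex, and that the loops interact through nearly massless quarks. We first show that pinning a long loop to $V_A=1$ changes the free energy only by a logarithm of its length. We then show that every pinned loop contributes a definite amount to the condensate, whatever surrounds it.

Let $\mathcal P$ be a set of loops, and let $X\ge0$ be a matrix on $E\otimes\mathbb C^N$ which commutes with $\gamma_5$. We write $z_{\mathcal P}[X]$ for $\det\mathcal M$, with $m$ replaced by $X$ and $V_A=1$ for $A\in\mathcal P$, averaged over the other $V_A$. Thus $z=z_\emptyset[m]$.

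\vspace{0.1cm}
\noindent{\bf Lemma 1.} {\it We have $0\le z_\emptyset[X]\le z_{\mathcal P}[X]$. If $X$ acts trivially on flavor, then also}
\begin{equation}\label{pin}
z_\emptyset[X]\ \ge\ z_{\mathcal P}[X]\prod_{A\in\mathcal P}(1+n_A)^{-N^2}.
\end{equation}

\noindent{\it Proof.} Adding modes with $K=\Gamma_A=0$ and $X=1$ does not change the determinant, so we may assume $\dim E_R=\dim E_L$. By continuity we may also assume that the block $W$ of $K$ which maps right handed to left handed modes is invertible.

Write $\Gamma_A=C_A^\dagger C_A$ and $X=C_0^\dagger C_0$ with maps that preserve chirality, where $C_A$ maps $E$ onto a space $H_A$ of dimension $n_A$. Stack all these maps into $C_R$ and $C_L$. Let $\mathcal V=\mathcal V_R\oplus\mathcal V_L$ act as $1\otimes V_A$ on $H_A\otimes\mathbb C^N$, and as $1$ on the target of $C_0$. Then
\[
\mathcal M=\begin{pmatrix}C_R^\dagger\mathcal V_RC_R&-W^\dagger\\ W&C_L^\dagger\mathcal V_L^{-1}C_L\end{pmatrix},\qquad
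\det\mathcal M=|\det W|^2\det\big(1+\mathcal V_L^{-1}S^\dagger\mathcal V_RS\big),\qquad S=C_RW^{-1}C_L^\dagger .
\]
Since $\det\mathcal V_L=1$, the last determinant equals $\det(T^\dagger\mathcal VT)$ with $T=\binom S1$. Let $\Psi$ be $|\det W|$ times the exterior product of the columns of $T$. It is a vector in a fermionic Fock space, and
\begin{equation}\label{fock}
\det\mathcal M=\langle\Psi,\hat{\mathcal V}\,\Psi\rangle ,
\end{equation}
where $\hat{\mathcal V}$ is the second quantization of $\mathcal V$. This is a unitary representation of $\prod_ASU(N)$, so averaging over $V_A$ gives the orthogonal projector $\Pi_A$ onto the flavor singlets of the loop $A$. These projectors commute, and $z_{\mathcal P}=\|\prod_{A\notin\mathcal P}\Pi_A\Psi\|^2$. The first claim follows.

For the second claim we use the coherent state formula behind the color-flavor transformation\cite{cft}. Put $n=n_A$. For a $k$-dimensional subspace $\varphi\subset H_A$, let $\pi_\varphi$ project onto the one-flavor states in which $\varphi$ is filled and its orthogonal complement in $H_A$ is empty.

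By skew Howe duality\cite{howe}, the $SU(N)$ singlets in $\bigwedge(H_A\otimes\mathbb C^N)$ contain exactly once, for each $k=0,\dots,n$, the irreducible representation of $U(n)$ whose diagram has $k$ rows of length $N$, and nothing else. The highest weight vector has the same $k$ modes filled for every flavor. Schur's lemma therefore gives
\begin{equation}\label{resol}
\Pi_A=\sum_{k=0}^nd_k\int d\varphi\ \pi_\varphi^{(1)}\cdots\pi_\varphi^{(N)},\qquad
1=\sum_{k=0}^n\binom nk\int d\varphi\ \pi_\varphi ,
\end{equation}
where $d\varphi$ is the invariant probability measure and the superscript is the flavor. Weyl's dimension formula and $\binom{k+i}{k}\le(n+1)^i$ give
\begin{equation}\label{dim}
d_k=\prod_{i=0}^{N-1}\frac{\binom{n+i}{k}}{\binom{k+i}{k}}\ \ge\ \binom nk^N(n+1)^{-N(N-1)/2}.
\end{equation}

If $X$ acts trivially on flavor, $\Psi$ is a product of $N$ copies of a one-flavor vector $\psi$. Inserting eq.~(\ref{resol}) for the loops outside $\mathcal P$ gives $z_{\mathcal P}=\int d\nu\,\langle\psi,O\psi\rangle^N$, where $O=\prod_{A\notin\mathcal P}\pi_{\varphi_A}$ and $\nu$ is a positive measure. For $A\in\mathcal P$, let $\mathbb E$ denote the average with $k_A$ uniform on $\{0,\dots,n_A\}$ and then $\varphi_A$ uniform. Put
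\[
Y=\Big\langle\psi,\ O\prod_{A\in\mathcal P}\binom{n_A}{k_A}\pi_{\varphi_A}\,\psi\Big\rangle\ge0 .
\]
Eqs.~(\ref{resol}) and (\ref{dim}) give
\[
z_\emptyset\ge\prod_{A\in\mathcal P}(n_A+1)^{1-N(N-1)/2}\int d\nu\ \mathbb E\,Y^N,\qquad
\mathbb E\,Y=\langle\psi,O\psi\rangle\prod_{A\in\mathcal P}(n_A+1)^{-1}.
\]
Jensen's inequality $\mathbb EY^N\ge(\mathbb EY)^N$ now yields eq.~(\ref{pin}), since $N(N+1)/2-1\le N^2$. $\square$

\vspace{0.1cm}
Take $X$ diagonal in a chiral basis, with entries $t_\alpha\ge0$. Then $z_{\mathcal P}[X]$ is nonnegative and affine in each $t_\alpha$. All its coefficients are therefore nonnegative, as one sees by sending the variables of one monomial to infinity with the others set to zero. Hence $z_{\mathcal P}(m)\equiv z_{\mathcal P}[m]$ is a monic polynomial in $m$ with nonnegative coefficients. It is positive for $m>0$, and $\ln Z_L$ is a convex function of $\ln m$.

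\vspace{0.1cm}
\noindent{\bf Lemma 2.} {\it For every background, every $\mathcal P$ and $0<m\le1/(3\varrho)$,}
\begin{equation}\label{local}
\partial_m\ln z_{\mathcal P}(m)\ \ge\ \frac N\pi\,s_J\sum_{A\in\mathcal P}\hat\ell_A .
\end{equation}

\noindent{\it Proof.} We set $\varrho=1$. The left side is ${\rm Tr}\,G$, where
\[
G=z_{\mathcal P}^{-1}\int\prod_{A\notin\mathcal P}dV_A\ {\rm adj}\,\mathcal M
\]
is the averaged quark propagator and adj denotes the adjugate matrix. We have $\gamma_5\mathcal M(V)^\dagger\gamma_5=\mathcal M(V^\dagger)$, and the Haar measure is invariant under $V\to V^\dagger$. Hence $G^\dagger=\gamma_5G\gamma_5$. The Hermitian part $G_+$ of $G$ thus consists of the two blocks of $G$ that are diagonal in chirality. For a vector $e$ of definite chirality, Lemma 1 gives
\[
0\le z_{\mathcal P}[m+t\,ee^\dagger]=z_{\mathcal P}(m)\big(1+t\,(e,Ge)\big)\qquad\mbox{for all }t\ge0 .
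\]
Therefore $G_+\ge0$, and ${\rm Tr}\,G={\rm Tr}\,G_+$. Positivity is used here in the spirit of Vafa and Witten\cite{vw}: whatever we do not compute can only increase the trace.

Take a mode (\ref{modes}) of one color and one flavor on a pinned loop, and put $f_j=(\slashed D+m)w_j$. The mode obeys the boundary condition on its own loop and vanishes near all others. Eq.~(\ref{action}) gives $\mathcal Mw_j=Qf_j$ for all values of the unpinned $V_A$, where $Q$ is the orthogonal projector onto $E\otimes\mathbb C^N$. Hence $GQf_j=w_j$, and
\begin{equation}\label{exact}
(Qf_j,G_+Qf_j)={\rm Re}\,(w_j,f_j)={\rm Re}\,\mathcal M(w_j,w_j)\ \ge\ \Gamma_A(w_j,w_j)=\tfrac12\big(1-e^{-j\pi}\big)^2 .
\end{equation}

It remains to bound the norms. Let $w=\sum t_jw_j$, $f=\sum t_jf_j$ and $F=\sum t_jF_j$. Since $\tau_1\zeta$ is orthogonal to $\zeta$, eq.~(\ref{swave}) gives $|\slashed D_0w|=|\nabla F||\eta|/r$, where $\nabla F=(\partial_sF,\partial_rF)$. In a regular tube,
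\[
h\le1+\frac r4,\qquad |h^{-1}-1|\le\frac r3,\qquad m+|a|+\frac{|\vec\kappa|}{2h}\le1 .
\]
Thus eq.~(\ref{dirac}) gives
\begin{align*}
\|f\|^2&\le\int_0^1\!\!\int_0^1\Big(1+\frac r4\Big)\Big[\Big(1+\frac r3\Big)|\nabla F|+|F|\Big]^2ds\,dr\\
&\le\int_0^1\!\!\int_0^1\Big[(1+4\sqrt r)\,|\nabla F|^2+\frac{5}{2\sqrt r}\,|F|^2\Big]ds\,dr .
\end{align*}
In the second line we used $(x+y)^2\le(1+\sqrt r)x^2+(1+1/\sqrt r)y^2$. We also used that $(1+r/4)(1+r/3)^2(1+\sqrt r)$ is convex in $\sqrt r$, with end values $1$ and $40/9$.

The weights do not depend on $s$, so the last integral is diagonal in $j$. Moreover $\int|F_j|^2ds\le e^{-2j\pi r}$ and $\int|\nabla F_j|^2ds\le2(j\pi)^2e^{-2j\pi r}$. Extending the $r$ integral to infinity, we obtain
\begin{equation}\label{bessel}
\|f\|^2\le\sum_j\mu_j|t_j|^2,\qquad \mu_j=j\pi+\pi\sqrt{2j}+\frac{5}{2\sqrt{2j}}\le\pi\big(j+2\sqrt j\big).
\end{equation}

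The functions $f_j$ of different segments, colors or flavors are orthogonal. By eq.~(\ref{bessel}), the matrix $\mathcal B$ whose columns are all the vectors $Qf_j/\sqrt{\mu_j}$ therefore has norm at most one. Since $G_+\ge0$, we have ${\rm Tr}\,G_+\ge{\rm Tr}\,\mathcal B^\dagger G_+\mathcal B$. By eq.~(\ref{exact}), each column contributes at least
\[
\frac{(1-e^{-j\pi})^2}{2\pi(j+2\sqrt j)}\ \ge\ \frac1{2\pi(j+3\sqrt j)},
\]
because $2e^{-j\pi}\le1/(\sqrt j+3)$. Summing over $j$, the two colors, the $N$ flavors and the segments gives eq.~(\ref{local}). $\square$

\vspace{0.1cm}
To finish the proof of Theorem 1, take $0<t<1$, $0<m<1/(3\varrho)$ and $\lambda\ge\varrho$. Let $\mathcal P$ be the set of loops longer than $\lambda$. We use eq.~(\ref{pin}) at the mass $m$, the inequality $z_\emptyset\le z_{\mathcal P}$ at the mass $tm$, and Lemma 2 in between. Since $\ln(1+\Lambda\ell)/\ell$ decreases with $\ell$, every background satisfies
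\begin{equation}\label{ratio}
\ln\frac{z(\omega,m)}{z(\omega,tm)}\ \ge\ (1-t)\,m\,\frac N\pi\,s_J\sum_{\ell_A>\lambda}\hat\ell_A\ -\ N^2\,\frac{\ln(1+\Lambda\lambda)}{\lambda}\sum_A\ell_A .
\end{equation}
Convexity in $\ln m$ and Jensen's inequality give
\[
mL^4\,\Sigma_L(m)\,\ln\frac1t\ \ge\ \ln\frac{Z_L(m)}{Z_L(tm)}\ \ge\ \Big\langle\ln\frac{z(\omega,m)}{z(\omega,tm)}\Big\rangle_{tm}.
\]
We insert eq.~(\ref{ratio}), divide by $L^4$, and let $L\to\infty$ and then $\lambda\to\infty$. The last term of eq.~(\ref{ratio}) drops out, and
\[
\liminf_{L\to\infty}\Sigma_L(m)\ \ge\ \frac{1-t}{\ln(1/t)}\ \frac N\pi\,s_J\ \rho_\infty(tm).
\]
Letting $m\to0$ and then $t\to1$ proves eq.~(\ref{main}). The bound on $s_J$ in eq.~(\ref{intro}) follows from $s_1=1/4$ and $\int_1^{J+1}dx/(x+3\sqrt x)=2\ln[(\sqrt{J+1}+3)/4]$. $\square$

\vspace{0.1cm}
The coefficient of $\ln J$ is the one found for an isolated straight monopole. There the lowest partial wave carries the condensate $\int\frac{dp}{2\pi}e^{-2|p|r}=1/(2\pi r)$ per unit $s$ and $r$, for each color and flavor. Its integral over $\varrho/J<r<\varrho$, summed over colors and flavors, is $(N/\pi)\ln J$. So neither interference nor the quark determinant can reduce the logarithm carried by the condensed monopoles.

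The proof also separates anomalous from spontaneous breaking. For $N=1$ there is no $V_A$ to integrate, and Lemma 2 gives $\Sigma_L\ge(s_J/\pi)L^{-4}\langle\sum_A\hat\ell_A\rangle_m$ in every finite volume. The axial $U(1)$ is thus violated by monopole loops whether or not they condense. Condensation enters only for the flavor symmetry, where it removes the last term of eq.~(\ref{ratio}).

\vspace{0.2cm}
Next, we show that the monopoles give the quarks a mass. Eq.~(\ref{fock}) implies $|\det\mathcal M(V)|\le\det\mathcal M(1)$ in every background. The quarks therefore favor a common orientation of all monopoles, and we now set $V_A=1$ and $m=0$. We remove the cutoff and consider static monopoles at points $x_j\in\mathbb R^3$. It suffices to treat one color and one flavor.

Let $r_j=|x-x_j|$ and $d(x)=\min_jr_j$. We assume that, for some $\delta$ and $b$,
\begin{enumerate}
\item[(i)] $|x_i-x_j|\ge2\delta$ for $i\ne j$, and $d(x)\le b\delta$ everywhere;
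\item[(ii)] the magnetic field times the quark charge is $\vec B=-\vec\nabla\phi$, with $\phi$ harmonic off the monopoles;
\item[(iii)] $|\phi-\epsilon_j/(2r_j)|\le b/\delta$ for $r_j<\delta$, and $|\phi|\le b/\delta$ outside these balls.
\end{enumerate}
Every periodic neutral array satisfies these conditions, but periodicity is not needed. The Hamiltonian is $H=i\tau_3D$ with $D=\vec\sigma\cdot\vec\nabla$.

\vspace{0.1cm}
\noindent{\bf Theorem 2.} {\it With the boundary condition $\gamma_rc=-c$, the operator $H$ is self-adjoint. The distance $M$ from zero to its spectrum obeys $1/(C\delta)\le M\le C/\delta$, where $C$ depends only on $b$.}

\vspace{0.1cm}
\noindent{\it Proof.} We set $\delta=1$ and write $C$ for constants that depend only on $b$. The function $\phi-\epsilon_j/(2r_j)$ is harmonic and bounded in $r_j<1$, so its gradient is bounded by $C$ in $r_j\le1/2$. In the radial gauge the residual potential there obeys $|a|\le Cr_j$.

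For a single monopole it is known\cite{kyg} that $D$ needs no boundary condition in the higher partial waves. In the lowest one it acts as $\epsilon\,\partial_r$ on the half line. A bounded $a$ does not change the domains. By a partition of unity, the two-component fields with $v,Dv\in L^2$ are therefore exactly
\[
v=v_0+v_1,\qquad v_1=\sum_jc_j\,\theta(r_j)\frac{\eta_j}{r_j},\qquad |c|^2\equiv\sum_j|c_j|^2<\infty .
\]
Here $\theta$ is a fixed smooth function supported in $r<1/2$ and equal to $1$ near $0$. The part $v_0$ is a limit, in the graph norm of $D$, of smooth fields with compact support off the monopoles. We have
\begin{equation}\label{flux}
\|v_1\|+\|Dv_1\|\le C|c|,\qquad (v,Dv')+(Dv,v')=-\sum_j\epsilon_j\bar c_jc_j' .
\end{equation}

Split the quark field into components $u_\pm$ with $\tau_2=\pm1$. Then $H(u_+,u_-)=(iDu_-,iDu_+)$. The boundary condition says that $u_\pm$ has nonzero $c_j$ only where $\epsilon_j=\mp1$. By eq.~(\ref{flux}) these two domains of $iD$ are adjoint to each other, so $H$ is self-adjoint. For $v=u_+$ or $v=u_-$ only one sign of $\epsilon_j$ occurs in eq.~(\ref{flux}), and hence
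\begin{equation}\label{core}
|c|^2\le2\|v\|\,\|Dv\| .
\end{equation}

Now let $v_0$ be smooth with compact support off the monopoles. We first derive a Hardy inequality. Choose $r_0\le1/2$, depending only on $b$, such that $|a|\le1/(5r_j)$ for $r_j\le r_0$. The lowest eigenvalue of the monopole Laplacian on the unit sphere is $1/2$\cite{wy}, and $1/\sqrt2-1/5>1/2$. Hence
\[
\int_{r_j<r_0}\frac{|v_0|^2}{r_j^2}\le4\int_{r_j<r_0}|\vec\nabla v_0|^2 .
\]
The Voronoi cell of $x_j$ is convex, and a ray from $x_j$ leaves it at some distance $r_1$ between $1$ and $b$. Integrating $|\partial_r|v_0||\le|\vec\nabla v_0|$ along the ray gives
\[
\int_{r_0}^{r_1}|v_0|^2dr\le C\int_{r_0/2}^{r_0}|v_0|^2dr+C\int_{r_0/2}^{r_1}|\vec\nabla v_0|^2r^2dr .
\]
Summing over directions and cells, we obtain $\|v_0/d\|\le C\|\vec\nabla v_0\|$. By (i) and (iii), this gives $\|v_0\|+\|\phi v_0\|\le C\|\vec\nabla v_0\|$.

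The spin term in $\|Dv_0\|^2=\|\vec\nabla v_0\|^2-(v_0,\vec\sigma\cdot\vec B\,v_0)$ is as singular as the kinetic term and has no definite sign. It is controlled because $\vec B$ is a gradient, as in the vanishing theorem for Bogomolny monopoles\cite{weinberg}. Indeed $\vec\sigma\cdot\vec B=-[D,\phi]$, so
\[
\|\vec\nabla v_0\|^2=\|Dv_0\|^2+2\,{\rm Re}\,(\phi v_0,Dv_0)\le\|Dv_0\|^2+C\|\vec\nabla v_0\|\,\|Dv_0\| .
\]
It follows that $\|v_0\|\le C\|Dv_0\|$, and this extends to limits in the graph norm.

Combining this with eqs.~(\ref{flux}) and (\ref{core}), we find for $v=u_\pm$
\[
\|v\|\le C\|Dv\|+C|c|\le C\|Dv\|+C\sqrt{\|v\|\,\|Dv\|}.
\]
Thus $\|v\|\le C\|Dv\|$, which is the lower bound on $M$. The upper bound follows by applying $H$ to a single function $\theta(r_j)\,\zeta\otimes\eta_j/r_j$. $\square$

\vspace{0.1cm}
Monopoles of zero size thus remove the Dirac point completely. At fixed $b$, the quark mass scales as the cube root of their number density. By comparison, the local interaction $g'|\Phi|^2\bar qq$ used in Ref.\cite{iw2}, with $\Phi$ the monopole field, gives a mass linear in the density.

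\vspace{0.2cm}
Finally, we state the limits of these results. They concern the Abelian projected model and are not a proof of chiral symmetry breaking in QCD. Monopole condensation is the hypothesis of Theorem 1, and we do not claim the converse. The monopoles of Theorem 2 are static.

It is also essential that $V_A$ is constant along a loop. This is what lets a long loop carry a chiral orientation across the system, and Theorem 1 shows that the quarks necessarily inherit that orientation. For $N\ge2$, the dyon boundary condition of a smooth monopole is not linear in the quark field\cite{dyon}, and we have proved nothing about it. Some assumption on the core is to be expected, since supersymmetric theories have vacua in which flavor singlet monopoles condense and the flavor symmetry is unbroken\cite{susy}.

\end{document}
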